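\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\whcS}{\widehat{\cS}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\MAR}{\mathsf{MAR}}
\newcommand{\CN}{\mathsf{CN}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Model Selection Under Coherence Alone:\\ Arbitrary Coefficients and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
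\maketitle

\begin{abstract}
Model selection asks for the support of a $k$-sparse vector observed in noise through an $N\times\cC$ design matrix. For a uniformly random support, Bajwa, Calderbank, and Jafarpour showed that thresholding succeeds under verifiable coherence conditions, but their guarantee deteriorates with the dynamic range of the vector and is near-optimal in general only at low signal-to-noise ratio. This paper gives a randomized polynomial-time algorithm that succeeds for arbitrary complex nonzero entries whenever $k\lesssim\mu^{-2}/\log\cC$, where $\mu$ is the worst-case coherence, and more generally under a weaker condition on the mean-square coherence. Nothing is assumed about the dynamic range, the signs, the average coherence, or the spectral norm, and $k$ need not be known. The smallest nonzero entry only has to exceed $\sigma(\sqrt{\log\cC}+\sqrt{\log k})$, where $\sigma^2$ is the noise variance, by a factor that tends to one. This is the threshold of an orthogonal design, and we prove that no method beats it on any design in the class. The analysis also shows that, in the absence of noise, basis pursuit recovers all vectors on most supports.
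\end{abstract}

\section{Introduction}
Sparsity makes it possible to learn about a high-dimensional vector from few measurements. In the standard formulation, one observes $f=\Phi\alpha+\eta$, where the $N\times\cC$ \emph{design matrix} $\Phi$ has unit-norm columns $\varphi_i$, the vector $\alpha\in\C^\cC$ has $k$ nonzero entries, and $\eta$ is noise of variance $\sigma^2$ per coordinate. \emph{Model selection} is the task of finding the support $\cS$ of $\alpha$. Any guarantee for this task has to address two questions:
\begin{itemize}
\item[] \textbf{[Design]} Which efficiently verifiable property of $\Phi$ allows $k$ to be nearly as large as $N$?
\item[] \textbf{[Signal]} What must be assumed about the nonzero entries, and how small may their least magnitude $\alpha_{\min}$ be?
\end{itemize}

We study both questions for polynomial-time algorithms, a uniformly random support, and unknown $k$. Our starting point is the work of Bajwa, Calderbank, and Jafarpour \cite{bcj,gabor} on one-step thresholding (OST). It is phrased in terms of the worst-case coherence $\mu\doteq\max_{i\ne j}|\langle\varphi_i,\varphi_j\rangle|$ and the average coherence $\nu\doteq\frac{1}{\cC-1}\max_i|\sum_{j\neq i}\langle\varphi_i,\varphi_j\rangle|$. Their main theorem assumes $\mu\lesssim(\log\cC)^{-1/2}$ and $\nu\lesssim\mu/\sqrt N$. Writing $\mu=c_1N^{-1/\beta}$, it shows that OST succeeds when
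\begin{equation}\label{eq:bcj}
N>\max\left\{2k\log\cC,\ \frac{64\,k\log\cC}{\SNR_{\min}},\ \left(\frac{2(96c_1)^2k\log\cC}{\MAR}\right)^{\beta/2}\right\},
\end{equation}
where $\SNR_{\min}\doteq k\alpha_{\min}^2/(N\sigma^2)$ and $\MAR\doteq k\alpha_{\min}^2/\|\alpha\|_2^2\le1$. Because of the factor $1/\MAR$, one very large entry can void this guarantee even when there is no noise.

Cand\`es and Plan \cite{cp} avoid $\MAR$ by using the lasso. They work with real data and require $\mu\lesssim1/\log\cC$, $k\lesssim\cC/(\|\Phi\|^2\log\cC)$, and $\alpha_{\min}>8\sigma\sqrt{2\log\cC}$. They also require the signs of the nonzero entries to be independent and symmetric, which excludes, for instance, nonnegative vectors. Random signs or phases are likewise assumed in the average-case analyses \cite{tropp,bmw,schnass,rs}; see also the recent account in \cite[Ch.~15]{bss}.

The closest statement known to us for arbitrary entries is due to Chi and Calderbank \cite{cc}. Their guarantee for orthogonal matching pursuit is free of $\MAR$ and assumes
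\begin{equation}\label{eq:cc}
\mu\lesssim\frac1{\log\cC},\qquad \nu\le\frac{\mu}{\sqrt N},\qquad k\lesssim\frac{\min\{\mu^{-2},\,\cC/\|\Phi\|^2\}}{\log\cC},
\end{equation}
with a threshold for $\alpha_{\min}$ of at least $2\sigma\sqrt{2\log\cC}$. Their argument applies a bound established for fixed vectors to vectors that depend on the support. We do not use their result, and we compare with it as stated. Finally, there are guarantees that rest on a random design or on restricted-isometry-type hypotheses \cite{mcp,multistage,nt,cltz}. No efficient way to verify such hypotheses for a general matrix is known when $k$ is much larger than $\sqrt N$.

\subsection{Our Contributions}
Besides $\mu$, we use one other measure of coherence:
\begin{itemize}
\item \textbf{Mean-Square Coherence}: $\displaystyle\bmu^2\doteq\max_i\frac1\cC\sum_{j=1}^{\cC}|\langle\varphi_i,\varphi_j\rangle|^2$.
\end{itemize}
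Up to the diagonal term and the normalization, this quantity is taken from Barg, Mazumdar, and Wang \cite{bmw}. It satisfies
\begin{equation}\label{eq:mubar}
1/\cC\le\bmu^2\le\min\{\mu^2+1/\cC,\ \|\Phi\|^2/\cC\}.
\end{equation}

Theorem~\ref{thm:main} establishes polynomial-time model selection for arbitrary complex entries under a single condition on $\mu$ and $\bmu$. Up to absolute constants, it has the following consequences. It removes $\MAR$ and the hypothesis on $\nu$ from \eqref{eq:bcj}. It covers every design of \cite{cp} without random signs. It also removes the hypothesis on $\nu$ from \eqref{eq:cc} and replaces the \emph{minimum} there by a \emph{maximum}.

The requirement on $\alpha_{\min}$ is optimal, including its leading constant. Theorem~\ref{thm:sharp} shows that every sufficiently incoherent design has a phase transition at $\sigma(\sqrt{\log\cC}+\sqrt{\log k})$ and that our algorithm attains it. For orthogonal designs, the real-valued form of this transition is known \cite{bnst}. As a by-product, Theorem~\ref{thm:bp} removes the random phases and the spectral-norm hypothesis from Tropp's theorem \cite{tropp} on noiseless basis pursuit.

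\section{Main Result}
\subsection{Problem Setup}
Fix arbitrary nonzero numbers $z_1,\dots,z_k\in\C$, where $k\ge1$. Let $(\pi_1,\dots,\pi_k)$ be a uniformly random ordered $k$-subset of $[\cC]\doteq\{1,\dots,\cC\}$. Set $\alpha_{\pi_\ell}=z_\ell$, and let $\alpha$ vanish outside $\cS\doteq\{\pi_1,\dots,\pi_k\}$. The noise $\eta\sim\CN(0,\sigma^2I)$ is independent of $\alpha$. This is the model analyzed in the proofs of \cite{bcj}, except that we do not normalize $\alpha$.

Throughout, $\cC\ge2$ and $L\doteq\log\cC$ is the natural logarithm. We write $\|\cdot\|$ for the spectral norm, $e_i$ for the standard basis vectors, $\langle x,y\rangle=x^\tH y$, and $\sgn z=z/|z|$ with $\sgn0=0$. Sets in subscripts select coordinates, rows, or columns. Vectors indexed by a subset of $[\cC]$ are extended by zeros when needed.

\subsection{The Mean-Square Coherence Property and Its Implications}
For an integer $m\geq1$, put
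\[
\kappa(m)\doteq\big(m\bmu^2+\min\{m,L\}\,\mu^2\big)L.
\]
\begin{definition}[The Mean-Square Coherence Property]
Given $\theta\in(0,1)$, the matrix $\Phi$ has the $(k,\theta)$-mean-square coherence property if $\kappa(k)\le\theta^4/2$.
\end{definition}
The property can be read off from $\Phi^\tH\Phi$. By \eqref{eq:mubar},
\begin{equation}\label{eq:two}
\kappa(k)\le\frac{k\|\Phi\|^2L}{\cC}+\mu^2L^2,\qquad\text{and}\qquad \kappa(k)\le3k\mu^2L\quad\text{if }\cC\ge2N.
\end{equation}
The second inequality uses the Welch bound $\mu^2\ge\frac{\cC-N}{N(\cC-1)}\ge1/\cC$.

Our method is Algorithm~\ref{alg:blt}. It draws a random set $D$ of $d$ \emph{decoy} columns and uses them to cancel the bias that an $\ell_1$-type penalty creates on the true columns. Given $D$ and $\eps>0$, define, for $z\in\C$, $s,x,b\in\C^\cC$, and $T\subset[\cC]$,
\begin{align*}
g(z)&\doteq\frac{(1+\eps)z}{\max\{1,|z|\}},\\
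P_s(x)&\doteq\sum_{i\notin D}\max\big\{|x_i|,\re(\bar s_ix_i)\big\}+\sum_{j\in D}\re(\bar s_jx_j),\\
\Gamma(T,b)&\doteq\frac1d\sum_{i\in T\setminus D}\ \sum_{j\in D}g(b_i+b_j)\,(e_i-e_j).
\end{align*}
The function $g$ is bounded by $1+\eps$ and is $(1+\eps)$-Lipschitz. The penalty $P_s$ is convex.

\begin{algorithm}[t]
\caption{Balanced Lasso Thresholding (BLT)}
\label{alg:blt}
\textbf{Input:} $\Phi$, $f$, a threshold $\lambda>0$, and parameters $\eps,\theta$.
\begin{enumerate}
\item Let $d$ be the largest integer with $\kappa(d)\le\theta^3$, and let $\Lambda\doteq\theta^2\cC/d$. Let $Q$ be the orthogonal projector onto the span of the eigenvectors of $\Phi\Phi^\tH$ with eigenvalue at most $\Lambda$. Set $\Psi\doteq Q\Phi$ and replace $f$ by $f/\lambda$.
\item Draw a uniformly random $d$-subset $D$ of $[\cC]$, and set $s\leftarrow0$.
\item Repeat $\lfloor\log_2d\rfloor+2$ times:
\begin{enumerate}
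\item For $\tau\in\{1,1+\eps\}$, let $x^\tau$ minimize $\frac12\|f-\Psi x\|_2^2+\tau P_s(x)$, and set $y^\tau\leftarrow x^\tau+\Psi^\tH(f-\Psi x^\tau)$. Declare failure if there is no minimizer.
\item Set $\whcS\leftarrow\{i:|y^1_i|>1+2\eps\}$, $\ b\leftarrow y^1+(y^1-y^{1+\eps})/\eps$, and $s\leftarrow\Gamma(\whcS,b)$.
\end{enumerate}
\end{enumerate}
\textbf{Output:} The last set $\whcS$.
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/10]$ there is $\theta_0(\eps)>0$ such that the following holds for all $0<\theta\le\theta_0(\eps)$ and $u>0$. Suppose that $\Phi$ has the $(k,\theta)$-mean-square coherence property, and choose $\lambda>0$ with
\[
\lambda\ge\sigma\max\big\{(1+3\eps)\sqrt{\log\cC+u},\ 100\eps^{-2}\big\}.
\]
Then BLT satisfies $\Pr(\whcS\neq\cS)\le2e^{-u}+\cC^{-1}$ provided that
\[
\alpha_{\min}\ge(1+10\eps)\lambda+(1+\eps)\,\sigma\sqrt{\log k+u}.
\]
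\end{theorem}

\begin{remark}
BLT uses neither $k$ nor any information about the $z_\ell$. It consists of one eigendecomposition and $O(\log\cC)$ second-order cone programs. As is customary for the lasso, we regard these as solved exactly. We have not optimized the constants, and those in the coherence condition are far more conservative than the ones in \cite{bcj}.
\end{remark}

For a direct comparison with \eqref{eq:bcj}, we restate a special case in terms of the number of measurements.

\begin{corollary}\label{cor:meas}
There are absolute constants $\eps,\theta,c_2,c_3,c_4>0$ with the following property. Let $\cC\ge2N$ and $\sigma>0$, write $\mu=c_1N^{-1/\beta}$, and take $\lambda=c_2\sigma\sqrt{\log\cC}$. Then BLT satisfies $\Pr(\whcS\ne\cS)\le3\cC^{-1}$ whenever
\[
N\ge\max\left\{\frac{c_3\,k\log\cC}{\SNR_{\min}},\ \big(c_4c_1^2\,k\log\cC\big)^{\beta/2}\right\}.
\]
\end{corollary}

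The next result locates the threshold for $\alpha_{\min}$ exactly.

\begin{theorem}\label{thm:sharp}
Consider any sequence of triples $(\Phi,k,\sigma)$ with $\sigma>0$ and $\kappa(k)\to0$. Fix $\eps_0\in(0,1)$ and let $\alpha^\star\doteq\sigma(\sqrt{\log\cC}+\sqrt{\log k})$.
\begin{enumerate}
\item[(a)] If $\alpha_{\min}\ge(1+\eps_0)\alpha^\star$, then BLT, with $\lambda,\eps,\theta$ depending only on $\eps_0,\sigma,\cC$, satisfies $\Pr(\whcS=\cS)\to1$.
\item[(b)] If $z_1=\dots=z_k=A$ with $0<A\le(1-\eps_0)\alpha^\star$, then every estimator, even one that knows $k$, $A$, and $\sigma$, satisfies $\Pr(\whcS=\cS)\to0$.
\end{enumerate}
\end{theorem}

Without noise, the entries may even be chosen after the support has been drawn.

\begin{theorem}\label{thm:bp}
There is an absolute constant $c>0$ such that, if $\kappa(k)\le c$, the following holds with probability at least $1-\cC^{-1}$ over $\cS$. Every $x\in\C^\cC$ supported on $\cS$ is the unique minimizer of $\|x'\|_1$ subject to $\Phi x'=\Phi x$.
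\end{theorem}

\subsection{Discussion}
Consider a unit-norm tight frame, for which $\bmu^2=1/N$, and suppose that $\mu\log\cC$ is below a small constant. The Alltop Gabor frames studied in \cite{gabor} are examples. Theorem~\ref{thm:main} then allows $k\asymp N/\log\cC$ and $\alpha_{\min}\asymp\sigma\sqrt{\log\cC}$, for all phases and any dynamic range. This order of $k$ is optimal when $k\le\sqrt\cC$. Indeed, if all $z_\ell$ equal $\sigma\sqrt{KL}$, then $\Phi\alpha$ has total variance at most $Kk\sigma^2L$. By Fano's inequality and the capacity of the Gaussian channel, success with probability $1/2$ requires $kL/4-\log2\le N\log(1+KkL/N)$. This bounds $kL/N$ in terms of $K$.

One cannot obtain Theorem~\ref{thm:main} from the ordinary lasso. Take $\varphi_i=\sqrt{1-t_i^2}\,e_i+t_ie_0\in\R^{\cC+1}$, with $t_1=10/\sqrt k$ and $t_i=1/\sqrt k$ otherwise. Then $\kappa(k)\to0$ when $L\ll k\ll\cC/L$. However, $\varphi_1^\tH\Phi_\cS(\Phi_\cS^\tH\Phi_\cS)^{-1}\mathbf 1>5$ whenever $1\notin\cS$. Positive entries therefore violate the irrepresentable condition, which the lasso needs for sign consistency \cite{zy,wainwright}.

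Several of our ingredients have precedents. The spectrum of a design is modified before running the lasso in \cite{jr,cbm}. Auxiliary columns are used in \cite{knockoffs,lassozero}, and the knockoff filter \cite{knockoffs} also relies on a swap symmetry, there in order to control false discoveries. Enlarging a random support to pass from random to fixed signs is a proof device in \cite{clmw}. Contracting toward an oracle solution through a sequence of convex programs follows the pattern of \cite{multistage}, and the formula for $b$ is Richardson extrapolation. To our knowledge, the balancing map $\Gamma$ and its combination with $P_s$ are new.

Two earlier results are close to Theorem~\ref{thm:bp}. Chr\'etien and Ho \cite{ch} derive a null space property on most supports, but they assume $\mu\lesssim k^{-2}$. Chen et al.\ \cite{chen} prove one at linear sparsity for bounded unitary matrices from which a fixed fraction of the rows is drawn at random. Their result is stronger for that ensemble, whereas Theorem~\ref{thm:bp} applies to every fixed incoherent matrix.

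\section{Proofs}
We first define a \emph{uniform orthogonality condition} (UOC). Unlike the statistical orthogonality condition of \cite{bcj}, it holds for all vectors at once, so it may be applied to the iterates of an algorithm. Lemma~\ref{lem:det} shows that BLT succeeds if $\cS\cup D$ satisfies the UOC, the noise is typical, and a single interference vector $w$ is small. Lemma~\ref{lem:uoc} derives the UOC from coherence, and Lemma~\ref{lem:balance} shows that the decoys make $w$ small. The theorems are then deduced from these lemmas.

We may assume that $\theta\le1/2000$. Since $\kappa(m)/m$ is nonincreasing and $\kappa(m)\ge mL/\cC$, the mean-square coherence property gives $\kappa(\lceil k/\theta\rceil)\le\theta^3$ and
\begin{equation}\label{eq:d}
k/\theta\le d\le\theta^3\cC/L.
\end{equation}
In particular, $\cC\ge200$ and $\Lambda\ge1$. We rescale $f$, $\alpha$, and $\sigma$ so that $\lambda=1$ whenever BLT is analyzed. Put $G\doteq\Psi^\tH\Psi$ and $H\doteq G-I$.

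\begin{definition}[$\gamma$-UOC]
A set $U\subset[\cC]$ satisfies the $\gamma$-uniform orthogonality condition if
\begin{align*}
&(\textbf{UOC-1})&&\|H_{U,U}\|\le\gamma,\\
&(\textbf{UOC-2})&&\|H_{U,j}\|_2\le\gamma/\sqrt L\quad\text{for all }j\in[\cC],\\
&(\textbf{UOC-3})&&|\langle p,Hx\rangle|\le\gamma\big(\|p\|_2\|\Psi x\|_2+\|p\|_\infty\|x\|_1\big)\quad\text{for all }p\in\C^U,\ x\in\C^\cC.
\end{align*}
\end{definition}
The UOC passes from a set to its subsets. From now on, $U\doteq\cS\cup D$. When $G_{U,U}$ is invertible, define
\begin{equation}\label{eq:oracle}
a\doteq G_{U,U}^{-1}\Psi_U^\tH f,\qquad\omega\doteq\Psi^\tH(f-\Psi a),\qquad s^*\doteq\Gamma(\cS,a),\qquad w\doteq H_{[\cC],U}\,G_{U,U}^{-1}s^*.
\end{equation}
The vectors $a$ and $s^*$ are supported on $U$, while $\omega$ vanishes on $U$.

\begin{lemma}\label{lem:det}
For every $\eps\in(0,1/10]$ there is $\gamma_0(\eps)\in(0,1/14]$ such that the following holds for $\gamma\le\gamma_0(\eps)$. Suppose that $k\le\gamma d$, that $U$ satisfies the $\gamma$-UOC, and that
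\begin{enumerate}
\item[(i)] $|a_i|\ge1+10\eps$ for $i\in\cS$, and $|a_j|\le1$ for $j\in D\setminus\cS$;
\item[(ii)] $\|\omega\|_\infty\le1-2\eps$;
\item[(iii)] $\sum_{j\in D\setminus\cS}|a_j|\le\eps^2d/20$;
\item[(iv)] $\|w\|_\infty\le\eps^2/10$.
\end{enumerate}
Then every program in BLT has a minimizer, and BLT returns $\cS$ whichever minimizers are chosen.
\end{lemma}

\begin{proof}
The constants in $O_\eps(\cdot)$ depend only on $\eps$, and $\gamma$ is taken small in terms of $\eps$ a finite number of times.

\emph{Step 1: A consequence of the UOC.} For $r>0$ and $v\in\C^U$, let
\[
\|v\|_{(r)}\doteq\min_{v=v'+v''}\big(\|v'\|_1+\sqrt r\|v''\|_2\big)=\max\big\{|\langle p,v\rangle|:\|p\|_\infty\le1,\ \|p\|_2\le\sqrt r\big\}.
\]
The two expressions agree by duality of norms. Thus (UOC-3) gives $\|(Hx)_U\|_{(r)}\le\gamma(\sqrt r\|\Psi x\|_2+\|x\|_1)$, and (UOC-1) gives $\|\Psi_U\|\le2$.

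Given $h\in\C^\cC$, take an optimal decomposition $h_U=v'+v''$. Applying (UOC-3) to $h-v''$ and (UOC-1) to $v''$, we obtain
\begin{align*}
\|(Hh)_U\|_{(r)}&\le\gamma\big(\sqrt r\|\Psi h\|_2+2\sqrt r\|v''\|_2+\|v'\|_1+\|h_{U^c}\|_1\big)+\gamma\sqrt r\|v''\|_2\\
&\le\gamma\big(\sqrt r\|\Psi h\|_2+\|h_{U^c}\|_1+3\|h_U\|_{(r)}\big).
\end{align*}
Moreover, $h_U=\Psi_U^\tH\Psi h-(Hh)_U$, so $\|h_U\|_{(r)}\le2\sqrt r\|\Psi h\|_2+\|(Hh)_U\|_{(r)}$. Since $\gamma\le1/14$, these two inequalities imply
\begin{align}
\|(Hh)_U\|_{(r)}&\le14\gamma\sqrt r\|\Psi h\|_2+2\gamma\|h_{U^c}\|_1,\label{eq:loc1}\\
\|h_U\|_{(r)}&\le3\sqrt r\|\Psi h\|_2+2\gamma\|h_{U^c}\|_1.\label{eq:loc2}
\end{align}

\emph{Step 2: The ideal solutions.} We construct a primal--dual pair, as in \cite{cp,wainwright}. For $\tau\in\{1,1+\eps\}$, set $x^*\doteq a-\tau G_{U,U}^{-1}s^*$ and $q\doteq\tau^{-1}\Psi^\tH(f-\Psi x^*)$. Since $w_U=s^*-G_{U,U}^{-1}s^*$, we have
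\begin{equation}\label{eq:ideal}
x^*_U=a-\tau s^*+\tau w_U,\qquad q_U=s^*,\qquad q_{U^c}=(\omega/\tau+w)_{U^c},\qquad y^{*\tau}\doteq x^*+\tau q=a+\omega+\tau w.
\end{equation}
By (ii) and (iv), $\|q_{U^c}\|_\infty\le1-\eps$.

Let $i\in\cS\setminus D$. Then $s_i^*$ is the average of $g(a_i+a_j)$ over $j\in D$, and $g(a_i)=(1+\eps)\sgn a_i$. By (iii) and $|D\cap\cS|\le\gamma d$,
\[
|s_i^*-(1+\eps)\sgn a_i|\le(1+\eps)(\eps^2/20+2\gamma)\le\eps^2/10.
\]
Hence $x_i^*$ lies within $0.22\eps^2$ of $(|a_i|-\tau(1+\eps))\sgn a_i$, where $|a_i|-\tau(1+\eps)\ge7\eps$. In particular, $x_i^*\neq0$. The inequality $|\sgn z-\sgn z'|\le2|z-z'|/|z'|$ gives $|\sgn x_i^*-\sgn a_i|\le\eps/10$. Therefore
\begin{equation}\label{eq:corner}
|s_i^*-(1+\eps)\sgn x_i^*|\le\eps/2\qquad(i\in\cS\setminus D).
\end{equation}

\emph{Step 3: One round.} Suppose that a round starts with a vector $s$ such that, for some $0<r\le3k$,
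\begin{equation}\label{eq:inv}
\|s\|_\infty\le1+\eps\qquad\text{and}\qquad\|(s-s^*)_U\|_2^2\le r.
\end{equation}
Fix $\tau$. For $i\in U$, let $\tilde q_i\doteq s_i$ if $i\in D$ or $\re(\bar s_ix_i^*)\ge|x_i^*|$, and let $\tilde q_i\doteq\sgn x_i^*$ otherwise. Then $\tilde q_i$ is a subgradient of the $i$th term of $P_s$ at $x_i^*$. In the second case, \eqref{eq:corner} forces $|s_i-s_i^*|>\eps/2$ and gives $|s_i^*-\tilde q_i|\le3\eps/2$. In both cases, $p\doteq s^*-\tilde q$ satisfies $|p_i|\le3\min\{|s_i-s_i^*|,1\}$. It follows that $|\langle p,h\rangle|\le3\|h_U\|_{(r)}$ for every $h$.

Let $J$ be the objective that defines $x^\tau$. Outside $U$, the vector $x^*$ vanishes and the $i$th term of $P_s(x)$ is at least $|x_i|$. Using \eqref{eq:ideal}, and then \eqref{eq:loc2} with $6\gamma\le\eps/2$, we get
\begin{align*}
J(x^*+h)-J(x^*)&\ge\tfrac12\|\Psi h\|_2^2-\tau\re\langle q,h\rangle+\tau\re\langle\tilde q,h_U\rangle+\tau\|h_{U^c}\|_1\\
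&\ge\tfrac12\|\Psi h\|_2^2+\tau\eps\|h_{U^c}\|_1-3\tau\|h_U\|_{(r)}\\
&\ge\tfrac12\|\Psi h\|_2^2-10\sqrt r\|\Psi h\|_2+\tfrac{\eps}{2}\|h_{U^c}\|_1.
\end{align*}
Because $\Psi_U$ is injective, the last expression tends to infinity with $\|h\|_2$. Thus $J$ has a minimizer, and every minimizer $x^\tau=x^*+h$ obeys
\begin{equation}\label{eq:h}
\|\Psi h\|_2\le20\sqrt r,\qquad\|h_{U^c}\|_1\le100r/\eps.
\end{equation}

Now $y^\tau-y^{*\tau}=-Hh$, so \eqref{eq:loc1} and \eqref{eq:h} give $\|(y^\tau-y^{*\tau})_U\|_{(r)}\le300\gamma r/\eps$. Define $\mathcal E(v)\doteq\sum_{i\in U}\min\{|v_i|^2,1\}$. For any decomposition $v_U=v'+v''$, comparing $|v_i'|$ with $|v_i''|$ in each coordinate shows that $\mathcal E(v)\le2\|v'\|_1+4\|v''\|_2^2$. In addition, \eqref{eq:ideal} shows that $y^{*1}+(y^{*1}-y^{*(1+\eps)})/\eps$ equals $a$ on $U$. Consequently,
\begin{equation}\label{eq:E}
\mathcal E(y^\tau-y^{*\tau})=O_\eps(\gamma r)\qquad\text{and}\qquad\mathcal E(b-a)=O_\eps(\gamma r).
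\end{equation}

We next count the errors in $\whcS$. By (i) and (iv), $|y_i^{*1}|\ge1+9\eps$ on $\cS$ and $|y_i^{*1}|\le1+\eps$ on $U\setminus\cS$. So an index $i\in U$ is misclassified only if $|y_i^1-y_i^{*1}|\ge\eps$. Each term of $P_s$ is $(1+\eps)$-Lipschitz, so optimality of $x^1$ gives $\|\Psi^\tH(f-\Psi x^1)\|_\infty\le1+\eps$. Hence an index $j\notin U$ is selected only if $|x_j^1|>\eps$. From \eqref{eq:E} and \eqref{eq:h},
\begin{equation}\label{eq:count}
|\cS\setminus\whcS|=O_\eps(\gamma r)\qquad\text{and}\qquad m\doteq|\whcS\,\triangle\,\cS|=O_\eps(r).
\end{equation}

\emph{Step 4: Contraction.} Let $s^+\doteq\Gamma(\whcS,b)$. Since $r\le3k\le3\gamma d$, we have $|\whcS|\le k+m\le d$. Hence $\|s^+\|_\infty\le1+\eps$. For $i\in U$, put $\rho_i\doteq\min\{|b_i-a_i|,1\}$, and let $\bar\rho\doteq d^{-1}\sum_{i\in U}\rho_i$. For $i,j\in U$ we have $|g(b_i+b_j)-g(a_i+a_j)|\le3(\rho_i+\rho_j)$. Therefore
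\[
|s_i^+-s_i^*|\le
\begin{cases}
3(\rho_i+\bar\rho),&i\in(\cS\cap\whcS)\setminus D,\\
2,&i\in\cS\setminus(\whcS\cup D),\\
3(\rho_i+\bar\rho)+2m/d,&i\in D.
\end{cases}
\]
These cases cover $U$. Since $|U|\le2d$, the Cauchy--Schwarz inequality gives $|U|\bar\rho^2\le4\mathcal E(b-a)$. Summing squares and using \eqref{eq:E} and \eqref{eq:count}, we find
\[
\|(s^+-s^*)_U\|_2^2=O\big(\mathcal E(b-a)+|\cS\setminus\whcS|+m^2/d\big)=O_\eps(\gamma r+r^2/d)=O_\eps(\gamma r).
\]
For small $\gamma$, the next round thus satisfies \eqref{eq:inv} with $r/2$ in place of $r$.

The first round satisfies \eqref{eq:inv} with $r=3k$, because $s=0$ and $\|s^*\|_2^2\le(1+\eps)^2(k+k^2/d)$. By induction and \eqref{eq:count}, round $t$ makes $O_\eps(k2^{1-t})\le d2^{1-t}$ errors. This is less than one for $t=\lfloor\log_2d\rfloor+2$.
\end{proof}

To derive the UOC from coherence, we use two published inequalities.
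\begin{itemize}
\item \emph{Matrix Chernoff inequality} (a consequence of \cite[Theorem~1.1]{userfriendly}). If $X_i$ are independent positive semidefinite $n\times n$ matrices with $\|X_i\|\le R$, then for all $t\geq0$,
\begin{equation}\label{eq:chernoff}
\Pr\Big(\big\|\textstyle\sum_iX_i\big\|>2\big\|\sum_i\E X_i\big\|+Rt\Big)\le ne^{-t}.
\end{equation}
\item \emph{Contraction principle} \cite[Theorem~4.12]{lt}. Let $F:\R_+\to\R_+$ be convex and nondecreasing, let $\psi:\R\to\R$ be $1$-Lipschitz with $\psi(0)=0$, and let $\xi_i$ be independent uniform signs. For every bounded $T\subset\R^n$,
\begin{equation}\label{eq:contraction}
\E F\Big(\tfrac12\sup_{t\in T}\big|\textstyle\sum_i\xi_i\psi(t_i)\big|\Big)\le\E F\Big(\displaystyle\sup_{t\in T}\big|\textstyle\sum_i\xi_it_i\big|\Big).
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:uoc}
Let $\theta\le1/2000$, and let $\Phi$ have the $(k,\theta)$-mean-square coherence property. For every $n\le2d$, a uniformly random $n$-subset of $[\cC]$ satisfies the $600\theta$-UOC with probability at least $1-180\,\cC^{-2}$.
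\end{lemma}

\begin{proof}
Let $G_0\doteq\Phi^\tH\Phi$. The matrix $B\doteq G_0-G$ is the part of $G_0$ that belongs to eigenvalues above $\Lambda$. Thus $0\preceq B\preceq G_0^2/\Lambda$. Since $(G_0^2)_{jj}\le\cC\bmu^2$, every entry of $B$ has magnitude at most $\cC\bmu^2/\Lambda=d\bmu^2/\theta^2\le\theta/L$. We also have $G^2\preceq G_0^2$ and $G_{jj}\ge1/2$. Hence
\begin{equation}\label{eq:H}
|H_{ij}|\le\mu+\theta/L,\qquad\|He_j\|_2^2=(G^2)_{jj}-2G_{jj}+1\le\cC\bmu^2,\qquad\|H\|\le\Lambda.
\end{equation}

Suppose first that $d<L$. Then $\kappa(d)\le\theta^3$ gives $|H_{ij}|\le2\theta/\sqrt{dL}$. For every set $V$ of size at most $2d$, each column of $H_{V,[\cC]}$ has $\ell_1$-norm at most $4\theta$ and $\ell_2$-norm at most $4\theta/\sqrt L$. Every such set therefore satisfies the $4\theta$-UOC.

Now let $d\ge L$, so that $|H_{ij}|\le2\theta/L$. Put $\delta\doteq2d/\cC$. Then
\[
\delta\le\theta,\qquad\delta\Lambda=2\theta^2,\qquad\delta\cC\bmu^2\le2\theta^3/L.
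\]
Let $\delta_1,\dots,\delta_\cC$ be independent Bernoulli variables of mean $\delta$. We first treat the set $V\doteq\{i:\delta_i=1\}$.

\emph{Proof of (UOC-2).} Apply the scalar case of \eqref{eq:chernoff} with $t=5L$ to $\sum_i\delta_i|H_{ij}|^2$, and take a union bound over $j$. Except with probability $\cC^{-4}$,
\begin{equation}\label{eq:col}
\max_j\|H_{V,j}\|_2^2\le24\theta^2/L.
\end{equation}

\emph{Proof of (UOC-1).} We follow the decoupling method of \cite{tropp,cd}. Split $V$ into $V_1$ and $V_2$ by independent fair coins. Apply \eqref{eq:chernoff} with $t=5L$ to $\sum_{i\in V_1}(He_i)(He_i)^\tH$, and use \eqref{eq:col}. Except with probability $2\cC^{-4}$, the set $V_1$ satisfies
\[
\|H_{V_1,[\cC]}\|^2\le\delta\Lambda^2+5L\cC\bmu^2\qquad\text{and}\qquad\max_j\|H_{V_1,j}\|_2^2\le24\theta^2/L.
\]
Condition on such a $V_1$. Each $j\notin V_1$ belongs to $V_2$ independently, with probability $\delta/(2-\delta)\le\delta$. Apply \eqref{eq:chernoff} to $\sum_{j\in V_2}H_{V_1,j}H_{V_1,j}^\tH$. Except with further probability $\cC^{-4}$,
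\[
\|H_{V_1,V_2}\|^2\le2\delta(\delta\Lambda^2+5L\cC\bmu^2)+120\theta^2\le8\theta^4+20\theta^3+120\theta^2\le(12\theta)^2.
\]
Let $M$ be $H_{V,V}$ with its diagonal set to zero. Given $V$, the Hermitian matrix that keeps only the blocks $H_{V_1,V_2}$ and $H_{V_2,V_1}$ has mean $M/2$. Its norm equals $\|H_{V_1,V_2}\|$, which is at most $\|M\|$. Hence $\|H_{V_1,V_2}\|\ge\|M\|/4$ with conditional probability at least $1/3$. It follows that $\Pr(\|M\|>48\theta)\le9\cC^{-4}$. Outside this event, $\|H_{V,V}\|\le50\theta$.

\emph{Proof of (UOC-3).} We use symmetrization and contraction, in the manner of Talagrand's work on subspaces of $L_1$ \cite{talagrand}. A related Gaussian comparison is applied to null vectors in \cite{chen}. Let $\chi(t)\doteq\min\{t^2/\theta,|t|\}$ for $t\in\R$. This function is $2$-Lipschitz and satisfies
\begin{equation}\label{eq:chi}
\chi(t+t')\le4t^2/\theta+2|t'|,\qquad c|t|\le\chi(t)+\theta c^2\quad(0\le c\le1).
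\end{equation}
Fix $r\in[\cC]$ and let $\cK_r\doteq\{x:\|x\|_1\le r,\ \|\Psi x\|_2^2\le r\}$. For $x\in\cK_r$, we have $Hx=Gx-x$ and $\|Gx\|_2^2\le\Lambda r$. So
\begin{equation}\label{eq:mean}
\delta\sum_{i=1}^\cC\chi(\re(Hx)_i)\le4\delta\Lambda r/\theta+2\delta r\le10\theta r.
\end{equation}
Define
\[
Z\doteq\sup_{x\in\cK_r}\Big|\sum_i(\delta_i-\delta)\chi(\re(Hx)_i)\Big|,\qquad F(t)\doteq\max\{t-176\theta r,0\}.
\]
Let $\xi$ be a vector of independent uniform signs, independent of $V$. Symmetrization, followed by \eqref{eq:contraction} applied conditionally on $V$ with $\psi=\chi/2$, gives
\[
\E F(Z)\le\E F\Big(2\sup_{x\in\cK_r}\Big|\sum_{i\in V}\xi_i\chi(\re(Hx)_i)\Big|\Big)\le\E F\Big(8\sup_{x\in\cK_r}|\langle H\xi_V,x\rangle|\Big)\le\E F\big(8r\|H\xi_V\|_\infty\big).
\]
When \eqref{eq:col} holds, Hoeffding's inequality for the real and imaginary parts yields
\[
\Pr\big(|(H\xi_V)_j|>22\theta\ \big|\ V\big)\le4\exp(-22^2L/96)\le4\cC^{-5}.
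\]
Thus $\Pr(\|H\xi_V\|_\infty>22\theta)\le5\cC^{-4}$. We always have $\|H\xi_V\|_\infty\le2\theta\cC$, so $\E F(Z)\le80\theta r\cC^{-3}$. By Markov's inequality, $\Pr(Z>177\theta r)\le80\cC^{-3}$. Take a union bound over $r$ and use \eqref{eq:mean}. Except with probability $80\cC^{-2}$,
\[
\sum_{i\in V}\chi(\re(Hx)_i)\le187\theta r\qquad\text{for all }r\in[\cC]\text{ and }x\in\cK_r.
\]
The same bound then holds for the imaginary parts, because $\cK_r$ is invariant under multiplication by $\sqrt{-1}$.

Let $p\in\C^V$ with $\|p\|_\infty=1$, and take $r=\lceil\|p\|_2^2\rceil\le2\|p\|_2^2$. By \eqref{eq:chi}, $|\langle p,Hx\rangle|\le376\theta r$ for $x\in\cK_r$. By homogeneity, $|\langle p,Hx\rangle|\le376\theta\max\{\|x\|_1,\sqrt r\|\Psi x\|_2\}$ for every $x$. This implies (UOC-3) with $\gamma=600\theta$.

\emph{Sets of fixed size.} We have shown that $V$ violates the $600\theta$-UOC with probability at most $90\cC^{-2}$. Since the UOC passes to subsets, the failure probability for a uniform $n$-subset is nondecreasing in $n$. The binomial variable $|V|$ has integer mean $2d$, which is therefore a median, so $\Pr(|V|\ge2d)\ge1/2$. The failure probability is thus at most $180\cC^{-2}$ for every $n\le2d$.
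\end{proof}

The next lemma takes over the role played by average coherence in \cite{bcj} and by random signs in \cite{cp}. Note first that $\Psi^\tH\Phi=G$, so that
\begin{equation}\label{eq:noise}
a=\alpha+\zeta,\qquad\zeta\doteq G_{U,U}^{-1}\Psi_U^\tH\eta,\qquad\omega=\Psi^\tH(I-\Pi_U)\eta,
\end{equation}
where $\Pi_U$ is the orthogonal projector onto the range of $\Psi_U$.

\begin{lemma}\label{lem:balance}
Let $k\le d$. Condition on $\eta$ and on a set $U$ that satisfies the $\gamma$-UOC with $\gamma\le1/2$. Then $\|w\|_\infty\le20\gamma$ with conditional probability at least $1-4\cC^{-2}$.
\end{lemma}

\begin{proof}
The conditioning fixes $\zeta$. Condition further on the multiset $\{\beta_1,\dots,\beta_n\}$ of values of $\alpha$ on $\cS\setminus D$, and on the multiset $\{\beta'_1,\dots,\beta'_d\}$ of its values on $D$. Here $n\le k\le d$. The pair $(\alpha,D)$ is independent of $\eta$, and its law is invariant under permutations of $[\cC]$. Its conditional law can therefore be generated as follows. List $U$ in a uniformly random order $(i_1,\dots,i_n,j_1,\dots,j_d)$, and set $D=\{j_1,\dots,j_d\}$, $\alpha_{i_\ell}=\beta_\ell$, and $\alpha_{j_\ell}=\beta'_\ell$.

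Following Hoeffding's treatment of two-sample $U$-statistics \cite{hoeffding}, we write $s^*$ as an average over matchings. With the indices $\ell+c$ read modulo $d$,
\[
s^*=\frac1d\sum_{c=1}^ds^{(c)},\qquad s^{(c)}\doteq\sum_{\ell=1}^ng\big(\beta_\ell+\beta'_{\ell+c}+\zeta_{i_\ell}+\zeta_{j_{\ell+c}}\big)\,(e_{i_\ell}-e_{j_{\ell+c}}).
\]
Fix $c$ and $v\in\C^U$. The $n$ pairs $\{i_\ell,j_{\ell+c}\}$ are disjoint. Given these unordered pairs, their orientations are independent and uniform. Reversing one pair negates the corresponding term of $s^{(c)}$ and leaves the other terms unchanged. So $\re\langle v,s^{(c)}\rangle$ is conditionally a sum of independent uniform signs with fixed coefficients. Since $|g|\le2$, the squares of these coefficients add up to at most $8\|v\|_2^2$. Hence
\[
\E\exp\big(t\re\langle v,s^{(c)}\rangle\big)\le\exp(4t^2\|v\|_2^2)\qquad(t\in\R).
\]
By Jensen's inequality, the same bound holds for $s^*$. It also holds for the imaginary part. For $v\ne0$ and $t>0$, it follows that
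\[
\Pr(|\langle v,s^*\rangle|>t)\le4\exp\big(-t^2/(32\|v\|_2^2)\big).
\]

Finally, $w_j=\langle v_j,s^*\rangle$ with $v_j\doteq G_{U,U}^{-1}H_{U,j}$. This vector depends only on $U$, and $\|v_j\|_2\le2\gamma/\sqrt L$ by (UOC-1) and (UOC-2). Thus $\Pr(|w_j|>20\gamma)\le4\cC^{-3}$, and a union bound over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\gamma\doteq600\theta$, and choose $\theta_0(\eps)$ so small that $\gamma\le\min\{\gamma_0(\eps),\eps^4/200\}$. By \eqref{eq:d}, $k\le\gamma d$. Given its size, which is at most $2d$, the set $U$ is uniformly distributed. By Lemmas~\ref{lem:uoc} and~\ref{lem:balance}, the $\gamma$-UOC and condition (iv) of Lemma~\ref{lem:det} both hold except with probability $184\cC^{-2}$.

To check (i)--(iii), condition on a pair $(\alpha,D)$ for which the UOC holds. By \eqref{eq:noise}, these conditions are immediate if $\sigma=0$, so assume $\sigma>0$. Each $\omega_j$ is a circular complex Gaussian variable of variance at most $\sigma^2$. Each $\zeta_i$ is one of variance at most $\sigma^2/(1-\gamma)\le(1+\eps)^2\sigma^2$. Recall that $\Pr(|X|>t)=e^{-t^2/v}$ for $X\sim\CN(0,v)$, that $(1+3\eps)\sigma\sqrt{L+u}\le\lambda=1$, and that $(1+3\eps)(1-2\eps)\ge1$. We obtain
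\[
\Pr(|\omega_j|>1-2\eps)\le\frac{e^{-u}}{\cC},\qquad\Pr(|\zeta_j|>1)\le\frac{e^{-u}}{\cC},\qquad\Pr\big(|\zeta_i|>(1+\eps)\sigma\sqrt{\log k+u}\big)\le\frac{e^{-u}}k.
\]
Sum these bounds over $j\notin U$, $j\in D\setminus\cS$, and $i\in\cS$, respectively. Conditions (i) and (ii) then hold except with probability $2e^{-u}$.

For (iii), note that $\|\zeta\|_2^2\le2\|\Pi_U\eta\|_2^2$ and $\E\exp(\|\Pi_U\eta\|_2^2/(2\sigma^2))=2^{|U|}\le e^{2d}$. By Markov's inequality, except with probability $\cC^{-2}$,
\[
\|\zeta\|_2^2\le8\sigma^2(d+L)\le(\eps^4/1250+8\theta)\,d\le\eps^4d/400.
\]
Here we used $\sigma\le\eps^2/100$ and $\sigma^2L\le1\le\theta d$. The Cauchy--Schwarz inequality now gives (iii).

Lemma~\ref{lem:det} therefore applies except with probability $2e^{-u}+185\cC^{-2}\le2e^{-u}+\cC^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:meas}]
Apply Theorem~\ref{thm:main} with $\eps=1/10$, $\theta=\theta_0(\eps)$, $u=L$, and $c_2=10^4$. By \eqref{eq:two}, the second bound on $N$ gives the mean-square coherence property if $c_4=6\theta^{-4}$. The first bound is equivalent to $\alpha_{\min}^2\ge c_3\sigma^2L$, which suffices if $c_3=(2c_2+2)^2$.
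\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The assumption $\kappa(k)\to0$ implies that $\cC\to\infty$, $k/\cC\to0$, and $\mu\to0$.

For (a), fix $\eps\le1/10$ with $(1+10\eps)(1+3\eps)<1+\eps_0$. Take $\theta=\theta_0(\eps)$, $u=\sqrt L$, and $\lambda=(1+3\eps)\sigma\sqrt{L+u}$. All hypotheses of Theorem~\ref{thm:main} eventually hold, and its error bound tends to zero.

For (b), the prior on $\cS$ is uniform, so the optimal estimator minimizes $\|f-A\sum_{i\in T}\varphi_i\|_2^2$ over all $k$-sets $T$. It suffices to show that, with probability tending to one, $\cS$ is not a minimizer. Condition on $\cS$ and let $X_i\doteq\re\langle\varphi_i,\eta\rangle$. Replacing $i\in\cS$ by $j\notin\cS$ changes the objective by
\begin{equation}\label{eq:swap}
A^2\|\varphi_i-\varphi_j\|_2^2-2A(X_j-X_i)\le2A\big(A(1+\mu)-(X_j-X_i)\big).
\end{equation}
The $X_i$ are centered and jointly Gaussian, with variance $\sigma^2/2$, and $\E(X_i-X_j)^2\ge\sigma^2(1-\mu)$ for $i\ne j$. By the Sudakov--Fernique comparison with independent variables, the maximum of any $n$ of them has mean at least $\sigma\sqrt{1-\mu}\,(\sqrt{\log n}-O(1))$. By the Gaussian Poincar\'e inequality, its variance is at most $\sigma^2/2$. The same statements hold for the variables $-X_i$. Chebyshev's inequality therefore gives
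\[
\max_{j\notin\cS}X_j-\min_{i\in\cS}X_i\ge(1-\eps_0/2)\,\alpha^\star
\]
with probability tending to one. Eventually the right side exceeds $A(1+\mu)$, so \eqref{eq:swap} is negative for some pair $(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Take $\theta=1/2000$ and $c=\theta^4/2$. By Lemma~\ref{lem:uoc}, $\cS$ satisfies the $0.3$-UOC with probability at least $1-\cC^{-1}$. If $\Phi h=0$, then $\Psi h=0$ and $Hh=-h$. Taking $p=\sgn h_\cS$ in (UOC-3) gives $\|h_\cS\|_1\le0.3\|h\|_1$. For every $x$ supported on $\cS$ and every such $h\ne0$, we conclude that
\[
\|x+h\|_1\ge\|x\|_1-\|h_\cS\|_1+\|h_{\cS^c}\|_1>\|x\|_1.\qedhere
\]
\end{proof}

\section{Conclusion}
On a uniformly random support, a design with $\kappa(k)\to0$ has the same model-selection threshold as an orthogonal design. That threshold can be reached in polynomial time, for arbitrary complex entries and without knowing $k$. The dynamic range, average coherence, spectral norm, and sign distribution that appear in earlier guarantees are therefore not intrinsic to the problem. The price is an algorithm that is much more expensive than OST, together with conservative constants. In the noisy case, our proof also uses the fact that the values are assigned to the support in a random order. We do not know whether Theorem~\ref{thm:main} extends, as Theorem~\ref{thm:bp} does, to values chosen after the support is revealed.

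\end{document}
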